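\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\poly}{\operatorname{Poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Chk}{\textsc{Check}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\let\eps\varepsilon

\begin{document}

\title{A Short Proof of Efficient Generalized Polynomial Partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guth showed that for any $n$ semi-algebraic sets of dimension $g$ and constant complexity in $\RR^d$, some nonzero polynomial of degree at most $D$ cuts space into cells that each meet $O(n/D^{d-g})$ of the sets. Agarwal, Aronov, Ezra, and Zahl showed that such a polynomial, its cells, and the sets crossing each cell can be computed in expected time $O(n\poly(D)+e^{\poly(D)})$. We give a short proof of their theorem that does not assume Guth's.

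The polynomial is shown to exist by maximizing a ratio of determinants, with no theorem of Borsuk--Ulam type. It is then found by symbolically running the routine that checks a candidate. This replaces the quantifier elimination and the VC-dimension theory of the original proof.
\end{abstract}

\section{Introduction}

Let $\cS$ be a collection of $n$ semi-algebraic sets in $\RR^d$, each of dimension at most $g$ and complexity at most $b$. The \emph{cells} of a nonzero polynomial $P$ are the connected components of the complement of its zero set $Z(P)$. A 2015 theorem of Guth~\cite{Guth} provides, for every $D\ge1$, a nonzero $P$ of degree at most $D$ whose cells each meet $O(n/D^{d-g})$ members of $\cS$. Agarwal, Aronov, Ezra, and Zahl~\cite{AAEZ} call $P$ a \emph{generalized partitioning polynomial}. Their main theorem says that it can be computed, together with its cells and the sets crossing them,\footnote{A set \emph{crosses} a cell if it meets the cell and does not contain it.} in expected time $O(n\poly(D)+e^{\poly(D)})$. This paper gives a simpler proof of that theorem.

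Implied constants, including the exponents in $\poly(D)$, depend only on $d$ and $b$. Collections may have repeated members. Running times refer to the real RAM. As in~\cite{AAEZ}, the algebraic points produced by Proposition~\ref{prop:signs} below may be stored as exact real numbers.

\paragraph{Related work.}
The case of points is due to Guth and Katz~\cite{GK}. Agarwal, Matou\v{s}ek, and Sharir~\cite{AMS} made it algorithmic, using random approximate bisections in place of ham-sandwich cuts. For $g>0$, Guth proves a Borsuk--Ulam theorem for products of spheres, applies it to continuous approximations of the cell counts, and uses a bound on the number of cells that a variety can enter. A second proof~\cite{BBZ} uses equivariant cohomology. We know of no earlier proof that avoids such topological tools.

The algorithm of~\cite{AAEZ} starts from the tuples of polynomials constructed inside Guth's proof. It describes the good tuples by quantifier elimination with $\poly(D)$ free variables, bounds the VC dimension of an associated range space, and invokes the $\eps$-sample theorem.

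\paragraph{Our results.}
We prove the main theorem of~\cite{AAEZ}, with the same bounds, as Theorem~\ref{thm:main}. Apart from elementary facts about semi-algebraic sets, the proof quotes only two textbook algorithms, both of which are also used in~\cite{AAEZ}. It has two independent parts.

\begin{description}
\item[\textit{Existence} (Section~\ref{sec:exist}).]
We choose a polynomial map $\RR^d\to\RR^N$, with $N=\Theta(D^d)$, by maximizing a ratio of determinants. Optimality implies that no direction in $\RR^N$ is used too heavily. Applied to the input sets, this says that the preimage of a narrow cone meets few of them. Applied to $\RR^d$ itself, it says that the image is covered by $O(1)$ families of disjoint narrow cones. One explicit polynomial per family then separates the cones. The argument applies to arbitrary subsets of $\RR^d$ (Theorem~\ref{thm:exist}).

\item[\textit{Computation} (Section~\ref{sec:compute}).]
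A candidate polynomial has to be checked against the input in any case. Running the checking routine on an indeterminate candidate splits the candidates into few classes. This one fact gives both the search procedure and the sampling bound. It works directly with cells, so tuples are not needed.
\end{description}

A reader who takes Guth's theorem as given, as~\cite{AAEZ} does, can skip Section~\ref{sec:exist}. The version for tuples stated in~\cite{AAEZ} also follows from Section~\ref{sec:compute} (Theorem~\ref{thm:tuple}). For that version only, we quote existence from Guth, as they do.

Several ideas are borrowed. The plan of sampling, solving, and verifying is that of~\cite{AAEZ}. Symbolic execution was used by Goldberg and Jerrum~\cite{GJ} to bound VC dimension, and the device of a second sample is due to Vapnik and Chervonenkis~\cite{VC}. Lemma~\ref{lem:balance} is a variant of the radial isotropic position of Barthe~\cite{Barthe} and Forster~\cite{Forster}. Its use of tensor powers is in the spirit of Kempf and Ness~\cite{KN} and of balanced embeddings~\cite{Don01}. Coloring a net and summing peaked functions over each color appears in Donaldson~\cite{Don96}.

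\section{Preliminaries}

A semi-algebraic set has \emph{complexity} at most $b$ if it is given by a Boolean combination of at most $b$ polynomial equations and inequalities of degree at most $b$.

\subsection{Sign conditions and cells}

A \emph{realizable sign condition} of a list of polynomials is the vector of their signs at some point. We use the following results from~\cite[Chapters 13 and 16]{BPR}.

\begin{proposition}\label{prop:signs}
Let $r,t\ge2$. Any $r$ polynomials of degree at most $t$ in $\ell$ variables have $(rt)^{O(\ell)}$ realizable sign conditions. These can be listed, with a point realizing each, in time $(rt)^{O(\ell)}$.
\end{proposition}

\begin{proposition}\label{prop:cells}
Given a nonzero $d$-variate polynomial of degree at most $D$, quantifier-free formulas for its cells can be computed in time $\poly(D)$.
\end{proposition}

Both algorithms are deterministic, and they access real numbers only through $+,-,\times,\div$ and sign tests. The points in Proposition~\ref{prop:signs} are encoded by roots of univariate polynomials. We convert them to real numbers only in Lemma~\ref{lem:classes}.

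\subsection{Hilbert functions}

For $X\subset\RR^d$, let $h_X(D)$ be the dimension of the space of functions on $X$ that are restrictions of polynomials of degree at most $D$. The following bound is standard.

\begin{lemma}\label{lem:hilbert}
If $S$ is semi-algebraic, of dimension at most $g$ and complexity at most $b$, then $h_S(D)=O(D^g)$ for $D\ge1$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a set of $g+1$ coordinates. The projection of $S$ to these coordinates has bounded complexity, by the Tarski--Seidenberg theorem, and dimension at most $g$~\cite[Chapter 2]{BCR}. It thus has empty interior, so the product $f_\Lambda$ of the nonzero polynomials in its description vanishes on it. Let $\beta=O(1)$ be a positive bound on the degrees of the $f_\Lambda$.

Order monomials by degree and then lexicographically. A monomial with $g+1$ exponents that are at least $\beta$ is divisible by the leading monomial of some $f_\Lambda$, so on $S$ it equals a combination of smaller monomials. The restrictions to $S$ are therefore spanned by the monomials of degree at most $D$ with at most $g$ such exponents. There are $O(D^g)$ of these.
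\end{proof}

\section{Existence of a Generalized Polynomial Partition}\label{sec:exist}

We first construct a polynomial map that spreads the given sets evenly over all directions, and then read off the partition from it. We write $A\preceq B$ if $B-A$ is positive semidefinite. In that case $\tr(AQ)\le\tr(BQ)$ for every positive semidefinite $Q$.

\subsection{A balanced polynomial map}

Fix integers $E\ge0$ and $s\ge1$, and put $N\coloneqq\binom{E+d}{d}$. For a unit vector $z\in\RR^N$, let
\[
Q_z\coloneqq zz^\top\otimes I\otimes\dots\otimes I .
\]
This is a positive semidefinite operator on $(\RR^N)^{\otimes s}$, and
\begin{equation}\label{eq:Q}
\ip{u^{\otimes s}}{Q_zu^{\otimes s}}=\ip uz^2\qquad\text{for every unit vector }u .
\end{equation}
If $\Pi$ is an orthogonal projection, the numbers $\tr(\Pi Q_z)$ sum to the rank of $\Pi$ as $z$ runs over an orthonormal basis. So $\tr(\Pi Q_z)$ is the share of that rank that lies in direction $z$.

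\begin{lemma}\label{lem:balance}
Let $X_0,\dots,X_n\subset\RR^d$ and $c_0,\dots,c_n>0$ satisfy $s\sum_ic_ih_{X_i}(sE)<N$. Then there is a nonzero polynomial map $q\colon\RR^d\to\RR^N$ of degree at most $E$ such that
\[
\sum_{i}c_i\tr(\Pi_iQ_z)\le1\qquad\text{for every unit vector }z,
\]
where $\Pi_i$ is the orthogonal projection onto the span of $\{q(x)^{\otimes s}\mid x\in X_i\}$.
\end{lemma}

\begin{proof}
Let $v(x)\in\RR^N$ be the vector of all monomials of degree at most $E$. We look for $q$ of the form $Av$, with $A$ an $N\times N$ matrix. The coordinates of $v(x)^{\otimes s}$ have degree at most $sE$. Hence the span of these tensors over $x\in X_i$ is already attained on a subset $X_i'$ of at most $h_{X_i}(sE)$ points. Put
\[
G_i(A)\coloneqq\sum_{x\in X_i'}(Av(x))^{\otimes s}\bigl((Av(x))^{\otimes s}\bigr)^\top .
\]
This operator is positive semidefinite, has rank at most $h_{X_i}(sE)$, and has as its range the span of $\{(Av(x))^{\otimes s}\mid x\in X_i\}$. For $\eps>0$, let $A_\eps$ maximize the continuous function
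\[
F(A)\coloneqq\frac{(\det A)^2}{\prod_i\det\bigl(I+G_i(A)/\eps\bigr)^{c_i}}
\]
over the matrices of operator norm at most $1$. The maximum is positive. We perturb $A_\eps$ in two ways.

First, multiplying $A$ by $\mu>1$ multiplies the numerator by $\mu^{2N}$ and the denominator by at most $\mu^{2s\sum_ic_ih_{X_i}(sE)}$, which is smaller. Hence $\|A_\eps\|=1$.

Second, replace $A_\eps$ by $(I-tzz^\top)A_\eps$ for small $t\ge0$. This does not increase the norm, and it multiplies the numerator by $(1-t)^2$. We have $(I-tzz^\top)^{\otimes s}=I-tM+O(t^2)$, where $M$ is a sum of $s$ positive semidefinite operators, one of which is $Q_z$. So $G_i=G_i(A_\eps)$ has derivative $-MG_i-G_iM$ at $t=0$. Writing $\phi_\eps(G)\coloneqq G(\eps I+G)^{-1}$, maximality gives
\[
0\ \ge\ \frac{d}{dt}\Big|_{t=0}\log F\ =\ -2+2\sum_ic_i\tr\bigl(\phi_\eps(G_i)M\bigr).
\]
Since $Q_z\preceq M$, and $0\preceq\phi_\delta(G_i)\preceq\phi_\eps(G_i)$ for $\delta\ge\eps$, it follows that
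\[
\sum_ic_i\tr\bigl(\phi_\delta(G_i(A_\eps))\,Q_z\bigr)\le1\qquad\text{for all }\delta\ge\eps\text{ and all unit }z .
\]
Let $\eps\to0$ along a sequence for which $A_\eps$ converges, say to $A$. Then $\|A\|=1$, so $q\coloneqq Av$ is nonzero. By continuity, the last inequality holds for $A$ and every $\delta>0$. As $\delta\to0$, the operator $\phi_\delta(G_i(A))$ tends to the projection onto the range of $G_i(A)$, which is $\Pi_i$.
\end{proof}

\subsection{From a balanced map to a partition}

Put $\rho\coloneqq\cos15^\circ$ and $\sigma\coloneqq\cos30^\circ$. Since $\sigma<\rho<1$, we can fix an even integer $s=s(d)\ge2$ such that $K\coloneqq3s^{d+1}$ satisfies
\begin{equation}\label{eq:s}
2K\rho^{s-2}\le1\qquad\text{and}\qquad 2K\sigma^{s-2}\le\rho^s .
\end{equation}
Let $S_1,\dots,S_n\subset\RR^d$ be arbitrary sets, not all empty, and let $D\ge1$. Set $E\coloneqq\lfloor D/(8Ks)\rfloor$ and $H\coloneqq\sum_ih_{S_i}(D)$. We apply Lemma~\ref{lem:balance} with
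\[
X_0=\RR^d,\quad c_0=\frac1K,\qquad\text{and}\qquad X_i=S_i,\quad c_i=\frac{N}{3sH}\quad(1\le i\le n).
\]
Because $h_{\RR^d}(sE)=\binom{sE+d}{d}\le s^dN$, we have $s\sum_ic_ih_{X_i}(sE)\le N/3+N/3$, as required. The resulting map $q$ satisfies, for all unit $z$,
\begin{equation}\label{eq:two}
\tr(\Pi_0Q_z)\le K\qquad\text{and}\qquad\sum_{i\ge1}\tr(\Pi_iQ_z)\le\frac{3sH}{N}.
\end{equation}

Write $u(x)\coloneqq q(x)/|q(x)|$ wherever $q(x)\ne0$. The \emph{cap} around a unit vector $z$ is the open set
\[
U_z\coloneqq\{x\in\RR^d : |\ip{q(x)}z|>\sigma|q(x)|\}.
\]
If $x\in S_i\cap U_z$, then the unit vector $u(x)^{\otimes s}$ lies in the range of $\Pi_i$, so \eqref{eq:Q} gives $\tr(\Pi_iQ_z)\ge\ip{u(x)}z^2>3/4$. By \eqref{eq:two},
\begin{equation}\label{eq:cap}
\text{every cap meets at most $4sH/N$ of the sets $S_i$.}
\end{equation}

It remains to find a polynomial whose cells lie in caps. Let $W$ be a maximal set of vectors of the form $u(x)$ in which any two distinct members satisfy $|\ip w{w'}|\le\rho$. It is finite, since the sphere is compact. By maximality, for every $x$ with $q(x)\ne0$ there is a $w\in W$ with $|\ip{u(x)}w|>\rho$.

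\begin{lemma}\label{lem:overlap}
For every unit vector $z$ we have $\sum_{w\in W}\ip wz^2\le2K$.
\end{lemma}

\begin{proof}
Let $B$ be the maximum of this sum over all unit $z$. The Gram matrix of the tensors $w^{\otimes s}$ has entries $\ip w{w'}^s$. Its row sums, and hence its eigenvalues, are at most $1+\rho^{s-2}B$. The operator $\Gamma\coloneqq\sum_ww^{\otimes s}(w^{\otimes s})^\top$ has the same nonzero eigenvalues, and its range lies in that of $\Pi_0$. Thus $\Gamma\preceq(1+\rho^{s-2}B)\Pi_0$. By \eqref{eq:Q}, \eqref{eq:two}, and \eqref{eq:s},
\[
\sum_{w\in W}\ip wz^2=\tr(\Gamma Q_z)\le(1+\rho^{s-2}B)K\le K+B/2 .
\]
Maximizing over $z$ gives $B\le2K$.
\end{proof}

\begin{lemma}\label{lem:fence}
There is a nonzero polynomial of degree at most $D$ each of whose cells lies in a cap.
\end{lemma}

\begin{proof}
Join distinct $w,w'\in W$ if $|\ip w{w'}|>1/2$. By Lemma~\ref{lem:overlap}, each vertex has fewer than $8K$ neighbors, so this graph has a proper coloring with $8K$ colors. Two vectors of the same color span lines at an angle of at least $60^\circ$, so their caps are disjoint. For each nonempty color class $C$, put
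\[
P_C(x)\coloneqq\sum_{w\in C}\ip{q(x)}w^s-\rho^s|q(x)|^s .
\]
As $s$ is even, this is a polynomial of degree at most $sE$. It vanishes where $q$ does, and at all other points it has two properties.
\begin{itemize}
\item[(a)] If $|\ip{u(x)}w|>\rho$ for some $w\in C$, then $P_C(x)>0$. In particular, $P_C$ is nonzero.
\item[(b)] If $x\notin\bigcup_{w\in C}U_w$, then $P_C(x)\le0$. Indeed, $\sum_{w\in C}\ip{u(x)}w^s\le2K\sigma^{s-2}\le\rho^s$ by Lemma~\ref{lem:overlap} and \eqref{eq:s}.
\end{itemize}
The product $P\coloneqq\prod_CP_C$ is nonzero and has degree at most $8KsE\le D$. Let $\omega$ be a cell of $P$, and let $x\in\omega$. Then $q(x)\ne0$, so by (a) some $P_C$ is positive at $x$, and hence throughout $\omega$. By (b), the connected set $\omega$ lies in the union of the disjoint open sets $U_w$, $w\in C$. It therefore lies in one of them.
\end{proof}

Finally, $N\ge(E+1)^d/d!=\Omega(D^d)$. Combining \eqref{eq:cap} with Lemmas~\ref{lem:fence} and~\ref{lem:hilbert} proves the following.

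\begin{theorem}\label{thm:exist}
For any sets $S_1,\dots,S_n\subset\RR^d$ and any $D\ge1$, there is a nonzero polynomial of degree at most $D$ each of whose cells meets $O\bigl(D^{-d}\sum_ih_{S_i}(D)\bigr)$ of the sets. If the sets are semi-algebraic, of dimension at most $g$ and complexity at most $b$, this bound is $O(n/D^{d-g})$.
\end{theorem}

\section{Computing a Generalized Polynomial Partition}\label{sec:compute}

Let $\cS$ be as in the introduction. We show that a partitioning polynomial for a small subcollection can be found by exhaustive search, and that one found for a random sample is likely to work for all of $\cS$.

\subsection{Checking a candidate}

We may assume that $D$ is an integer. Identify a polynomial of degree at most $D$ with its vector of coefficients $y\in\RR^\ell$, where $\ell=\binom{D+d}d$. For $S\in\cS$, the routine $\Chk(y,S)$ first tests whether $y=0$, and stops if so. Otherwise it computes the cells $\omega_1,\omega_2,\dots$ of $y$ by Proposition~\ref{prop:cells}. For each $j$, it lists the realizable sign conditions of the $d$-variate polynomials describing $\omega_j$ and $S$, by Proposition~\ref{prop:signs}. These show whether $S$ meets $\omega_j$, and also whether it crosses $\omega_j$. The routine returns
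\[
L(y,S)\coloneqq\{j\mid S\cap\omega_j\ne\emptyset\}.
\]
The routine is deterministic, and the numbering of the cells depends only on $y$. It uses only arithmetic operations and sign tests on real numbers. Let $T=\poly(D)$ bound both its number of steps and the number of cells.

The \emph{load} of $y\ne0$ on a collection $\cR$ of members of $\cS$ is
\[
\lambda(y,\cR)\coloneqq\max_{j\le T}\ \frac{|\{S\in\cR\mid j\in L(y,S)\}|}{|\cR|}.
\]
By Theorem~\ref{thm:exist}, for every $\cR$ some $y\ne0$ has load at most $\alpha\coloneqq C_{b,d}D^{g-d}$, where $C_{b,d}\ge1$ is a constant.

\subsection{Exhaustive search}

\begin{lemma}\label{lem:classes}
There is a $\kappa=\poly(D)$ with the following property. Given a collection $\cR$ of $m$ members of $\cS$, one can compute in time $O((2m)^\kappa)$ a set $Y(\cR)$ of at most $(2m)^\kappa$ nonzero points, such that for every $y\ne0$ some $y'\in Y(\cR)$ has $L(y',S)=L(y,S)$ for all $S\in\cR$.
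\end{lemma}

\begin{proof}
For each $S\in\cR$, run $\Chk(y,S)$ with the coordinates of $y$ as indeterminates. Store each real value as a formal quotient of two polynomials in $y$. At each sign test, record the numerator and the denominator, and follow all three outcomes. Abandon a branch after $T$ steps. An arithmetic operation at most doubles the largest degree present. So for each $S$ we record at most $2\cdot3^T$ polynomials of degree at most $2^T$, in time $2^{O(T\ell)}$.

On an actual input $y$, no denominator along the executed branch vanishes, and the signs of the recorded polynomials determine which branch that is. Two points with the same signs thus give the same output. Apply Proposition~\ref{prop:signs} to all the recorded polynomials, and let $Y(\cR)$ consist of the resulting points that pass the initial test $y\ne0$. The time and the number of points are $(2m\cdot6^T)^{O(\ell)}=(2m)^{O(T\ell)}$.
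\end{proof}

By running $\Chk$ on each point of $Y(\cR)$, we can therefore find a $y\ne0$ with $\lambda(y,\cR)\le\alpha$ in time $(2m)^{\poly(D)}$.

\subsection{Passing to a random sample}

Since $\alpha\ge D^{-d}$, we can fix an integer $m=\poly(D)$ with
\begin{equation}\label{eq:m}
2^{\alpha m}\ge2T(4m)^\kappa .
\end{equation}

\begin{lemma}\label{lem:sample}
Let $\cR=(S_1,\dots,S_m)$ consist of independent, uniformly random members of $\cS$. Let $y\ne0$ be chosen as a function of $\cR$ so that $\lambda(y,\cR)\le\alpha$. Then $\lambda(y,\cS)\le4\alpha$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Draw a second, independent sample $\cR'=(S_1',\dots,S_m')$. For $y'\ne0$ and $j\le T$, let $a$ and $a'$ be the numbers of members $S$ of $\cR$ and of $\cR'$ with $j\in L(y',S)$. Put
\[
X(y',j)\coloneqq(1/2)^a(3/2)^{a'}\qquad\text{and}\qquad X^*\coloneqq\max_{y',j}X(y',j).
\]

Fix both samples, and interchange $S_i$ and $S_i'$ with probability $1/2$, independently for each $i$. Each $X(y',j)$ becomes a product of $m$ independent factors. The $i$th factor has mean $3/4$ if $j$ lies in both $L(y',S_i)$ and $L(y',S_i')$, and mean $1$ otherwise. So $X(y',j)$ has mean at most $1$. The maximum $X^*$ is always attained with $y'$ in the set $Y(\cR\cup\cR')$, which can be fixed before the interchanges and has at most $(4m)^\kappa$ points. The interchanges preserve the distribution of the samples, so
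\[
\Ex X^*\le T(4m)^\kappa .
\]

Now fix only $\cR$. Let $p\coloneqq\lambda(y,\cS)$, and let $j$ be an index attaining this load. Averaging $X(y,j)$ over $\cR'$, and using $1+t\ge2^t$ for $0\le t\le1$, gives
\[
\Ex[X^*\mid\cR]\ge2^{-\alpha m}(1+p/2)^m\ge2^{(p/2-\alpha)m}.
\]
If $p>4\alpha$, the right side exceeds $2\,\Ex X^*$ by \eqref{eq:m}. By Markov's inequality, this has probability at most $1/2$.
\end{proof}

The algorithm draws $\cR$ and finds a $y\ne0$ with $\lambda(y,\cR)\le\alpha$, in time $(2m)^{\poly(D)}=e^{\poly(D)}$. It then runs $\Chk(y,S)$ for every $S\in\cS$, in time $O(nT)$, and starts over if $\lambda(y,\cS)>4\alpha$. By Lemma~\ref{lem:sample}, the expected number of rounds is at most $2$. The last round has also computed the cells and the sets that meet or cross each of them. This proves the main theorem of~\cite{AAEZ} (Theorem~3.6 in the arXiv version).

\begin{theorem}\label{thm:main}
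Let $\cS$ consist of $n$ semi-algebraic sets in $\RR^d$ of dimension at most $g$ and complexity at most $b$, and let $D\ge1$. There is a nonzero polynomial $P$ of degree at most $D$ such that every connected component of $\RR^d\setminus Z(P)$ meets $O(n/D^{d-g})$ members of $\cS$. A randomized algorithm computes $P$, a semi-algebraic description of each component, and the members of $\cS$ crossing each component, in expected time $O(n\poly(D)+e^{\poly(D)})$.
\end{theorem}

\paragraph{Tuples.}
In~\cite{AAEZ} the theorem above is deduced from a version for sign conditions (Theorem~3.5 there). We recover it as well. Let $D_j$ be the least positive integer with $\binom{D_j+d}d>2^{j-1}$. A \emph{$(k,r)$-partitioning tuple} for $\cS$ consists of nonzero polynomials $P_1,\dots,P_k$ with $\deg P_j\le D_j$, such that each of the $2^k$ regions $\{\pm P_1>0,\dots,\pm P_k>0\}$ meets at most $n/r$ members of $\cS$.

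Guth~\cite[Sections 2 and 3]{Guth} proves that such a tuple exists, with $r=\Omega(2^{k(1-g/d)})$, for any collection of varieties of dimension at most $g$ and bounded complexity. His argument allows repeated members. It applies to our sets, since each lies in such a variety, namely the common zero set of the polynomials $f_\Lambda$ from Lemma~\ref{lem:hilbert}.

\begin{theorem}\label{thm:tuple}
Let $\cS$ be as in Theorem~\ref{thm:main}, let $k\ge1$, and put $D\coloneqq2^{k/d}$. A $(k,\Omega(D^{d-g}))$-partitioning tuple for $\cS$ can be computed in expected time $O(n\poly(D)+e^{\poly(D)})$.
\end{theorem}

\begin{proof}
Let $y$ list the $\ell=O(D^d)$ coefficients of a tuple, and number the $2^k=D^d$ choices of signs. Let $\Chk(y,S)$ test that no $P_j$ is zero and then return the indices of the regions that meet $S$, using Proposition~\ref{prop:signs}. This takes $\poly(D)$ steps. Lemmas~\ref{lem:classes} and~\ref{lem:sample} and the algorithm apply unchanged, with the new test in place of $y\ne0$ and Guth's result in place of Theorem~\ref{thm:exist}.
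\end{proof}

\section{Conclusion}

Generalized partitioning polynomials can be obtained from linear algebra and compactness, and computing them needs only a routine that checks a candidate. We have not improved the running time of~\cite{AAEZ}. Two questions remain.
\begin{itemize}
\item[(i)] Can a map satisfying Lemma~\ref{lem:balance}, up to a constant factor, be computed on the real RAM in time polynomial in $n$ and $D$? This would be a route to the polynomial-time algorithm asked for in~\cite{AAEZ}.
\item[(ii)] Can the existence of partitioning tuples, with their prescribed degrees $D_j$, also be proved without topology?
\end{itemize}

\end{document}
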